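\documentclass[conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumerate}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\req}{\mathit{req}}
\newcommand{\ack}{\mathit{ack}}
\newcommand{\other}{\mathit{other}}
\newcommand{\mem}{\mathsf{mem}}

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Quantitative Monitoring with\\ Doubly Logarithmic Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantitative monitor reads a trace and maintains a numerical verdict, such as the maximal response time or the distance to a specification.
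We determine how much memory approximation saves, for all verdict functions of polynomial growth that are generated by register machines over the natural numbers with minimum, maximum, addition, and multiplication.
Every such function is either finite-state, or its optimal memory on $n$ events, for relative error $\eps$ and failure probability $\delta$, is
$\Theta(\min\{\log n,\ \log\log n+\log(1/\eps)+\log\log(1/\delta)\})$ bits.
This is the bound that was known for a single counter.
Thus approximation and randomization together always give an exponential saving, and neither does alone.
The result covers all min-plus and max-plus automata with nonnegative weights, and it fails if tests or decrements are allowed.
It rests on an online rounding scheme whose error is small along all paths through the registers at once.
On infinite traces, the scheme monitors long-run averages exactly in the limit, almost surely, with $O(\log\log t)$ bits at time $t$.
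\end{abstract}

\section{Introduction}\label{sect:intro}

We determine the trade-off between precision and memory for a large class of quantitative monitors, by connecting two lines of research.
The first is \emph{quantitative monitoring}.
Henzinger and Sara\c{c} \cite{HS21} proposed that monitors should estimate numerical properties of a trace, and that they should be designed by weighing the precision of the estimate against the resources it takes.
They established such trade-offs for selected properties and asked for a systematic study of whole classes.
The basic question is how much a monitor can save by being approximate, and for which properties.

The second line is \emph{approximate counting}.
Morris \cite{Morris78} observed that $n$ events can be counted approximately in $O(\log\log n)$ bits, by increasing a register by a large amount $g$ with probability $1/g$.
Nelson and Yu \cite{NY22} proved that the optimal memory for relative error $\eps$ and failure probability $\delta$ is of order
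\begin{equation}\label{eq:F}
\min\Bigl\{\log n,\ \log\log n+\log\frac1\eps+\log\log\frac1\delta\Bigr\}.
\end{equation}
Monitors, however, do much more than count.
They reset and copy registers, add them, take their minima and maxima, and feed the results back into the registers at every event.

We call a register machine \emph{monotone} if its updates are built from natural constants, $\min$, $\max$, $+$, and $\times$.
Monotone machines generate the maximal response time, the edit distance to a regular specification, and the values of all min-plus and max-plus automata with weights in $\N$.
\emph{Our main result is that \eqref{eq:F} is the optimal memory for every unbounded verdict function of polynomial growth that a monotone machine generates.}
The bounded ones are finite-state.
Up to constant factors, the whole class therefore has a single trade-off; see Table~\ref{tab:main}.

\begin{table}[h]
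\centering
\caption{Optimal memory for every unbounded monotone verdict function of polynomial growth (Thm.~\ref{thm:main}).\label{tab:main}}
\begin{tabular}{lcc}
\toprule
 & Exact & Fixed $\eps>0$\\
\midrule
Deterministic & $\Theta(\log n)$ & $\Theta(\log n)$\\
Randomized, fixed $\delta>0$ & $\Theta(\log n)$ & $\Theta(\log\log n)$\\
\bottomrule
\end{tabular}
\end{table}

As an example of the difficulty, consider a server with two replicas.
The event $\ack_i$ increments a register $x_i$ that holds the progress of replica $i$.
The event $\#$ rolls both registers back to $\min(x_1,x_2)$.
On the trace $(\ack_1\,\ack_2\,\#)^m$, both registers reach $m$.
Now replace them by independent Morris counters with current step size $g$.
The minimum advances only if both counters jump in the same block, so its expected progress per block is $1/g$ instead of $1$.
The estimate collapses, although each counter on its own is unbiased.
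The monitor must keep the small difference $x_1-x_2$ while it forgets the low digits of $x_1$ and $x_2$.
In a general machine, groups of nearby registers form, split, and merge at all scales, and $\min$ and $\max$ choose among the registers according to the very errors that we wish to control.

Our solution views the register values as points on a line and rounds tight, isolated clusters of points as a whole.
We prove that, with high probability, every path that rides on the points and jumps between them collects a rounding error of at most a small fraction of the total length of its jumps.
This holds even for paths that are chosen in hindsight, which is what $\min$ and $\max$ require.

In Section~\ref{sect:defn}, we define monotone machines and randomized monitors.
In Section~\ref{sect:round}, we present the rounding scheme and prove the bound for all paths (Theorem~\ref{thm:path}).
In Section~\ref{sect:reg}, we use it to simulate monotone machines (Theorem~\ref{thm:upper}) and prove matching lower bounds (Theorems~\ref{thm:main} and~\ref{thm:anygrowth}).
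We also show that tests and decrements destroy the saving.
Finally, in Section~\ref{sect:inf}, we treat infinite traces, where we obtain exact limit values for long-run averages with weights of both signs.

\smallskip
\noindent
\textbf{Related work.}
Register monitors were classified by their instructions in \cite{FHS18}, and their precision was compared in \cite{HS21}.
The abstract monitors of \cite{HMS22} measure resources, as we do, by the number of states needed for $n$ observations.
Monitors for event frequencies and for discounted sums are studied in \cite{FHK20,CHKS26}.
In these works the monitor is deterministic, although the trace may be random.
Randomized finite-state monitors for boolean properties were studied in \cite{CSV09}.
Monotone machines are copyful cost register automata \cite{Alur13}, whose exact evaluation on streams is the subject of \cite{Alur20}.

The closest earlier result is the theorem of Nelson and Yu \cite{NY22}, which concerns the machine with the single update $x\gets x+1$.
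Our lower bound in terms of $\delta$ adapts their derandomization argument.
Several counters that do not interact are treated in \cite{AHNY22,DWang24}.
Morris counters are known to withstand adversaries that see their state \cite{Ajtai22}, and deterministic approximate counting needs $\Omega(\log n)$ bits even with a free clock \cite{Ajtai22,YWang24}.
Randomized sliding-window algorithms for regular languages have a classification in which $\log\log n$ also occurs \cite{Ganardi24}.
We know of no earlier sublogarithmic bound even for general min-plus automata.

Our proofs use three standard ideas: unbiased stochastic rounding \cite{Croci22}, a union bound organized by scale as in chaining \cite{Talagrand14}, and the comparison of two min-max computations by fixing a strategy for each operator.
To our knowledge, the rounding scheme and its guarantee for all paths are new.

\section{Definitions}\label{sect:defn}

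Let $\Sigma$ be a finite alphabet.
Following \cite{HS21}, a \emph{verdict function} $v$ assigns a number to each finite trace $s\in\Sigma^*$.
On an infinite trace $f\in\Sigma^\omega$, it produces the sequence $v(f)$ of its values on the prefixes of $f$.
It \emph{universally monitors} the quantitative property $\limsup v(f)$ from below, and $\liminf v(f)$ from above.
We write $\log$ for the logarithm to base~2.

\subsection{Monotone machines}

An \emph{expression} is built from registers $x_1,\dots,x_k$ and constants in $\N$ by $\min$, $\max$, $+$, and $\times$.

\begin{definition}
A \emph{monotone machine} has a finite set $Q$ of states and $k\ge1$ registers over $\N$, with an initial state and an initial valuation.
For each state and letter, it has a successor state and $k$ expressions, which are assigned to the registers simultaneously.
Each state designates an output register.
The machine \emph{generates} the verdict function that maps $s$ to the output after reading $s$.
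It is \emph{product-free} iff it does not use~$\times$.
\end{definition}

A verdict function $v$ has \emph{polynomial growth} iff $v(s)\le(|s|+2)^D$ for some integer $D\ge1$ and all $s$.
This restricts only the output, not the other registers.

\begin{example}[Response times]\label{ex:resp}
Let $\Sigma=\{\req,\ack,\other\}$, where $\ack$ answers all pending requests.
The maximal response time is generated by executing $x_1\gets x_1+1$ and $x_2\gets\max(x_2,x_1+1)$ while a request is pending, and resetting $x_1$ on $\ack$.
For the average response time, let $x_1$ count the pending requests, let $x_2$ count all requests, and execute $x_3\gets x_3+x_1$ at every event.
The average is the quotient $x_3/x_2$.
\end{example}

\begin{example}[Weighted automata]
For a nondeterministic min-plus automaton with weights in $\N$, keep the set of reachable states in the finite control.
One register for each state holds the least weight of a run to it, and a further register holds the output.
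The finite control also detects whether an accepting run exists.
The edit distance to a nonempty regular language is a function of this kind.
Max-plus automata and automata over $(\N,+,\times)$ are handled in the same way.
\end{example}

\begin{proposition}\label{pro:basic}
Consider a monotone machine that generates $v$.
\begin{enumerate}[(1)]
\item If the initial values and all expressions $E$ are \emph{truncated} at $V\in\N$, that is, replaced by $\min(E,V)$, then each register holds the minimum of $V$ and its original value.
\item Let $\beta\ge1$. If $u_a\le w_a^\beta$ for all registers $a$ in $E$, then $E(u)\le E(w)^\beta$.
If $E$ is product-free and $u_a\le\beta w_a$ for all $a$, then $E(u)\le\beta E(w)$.
\item If $v$ takes a value of at least $U\in\N$, then it does so on a trace of length less than $|Q|(U+1)^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (1) and (2) follow by induction on expressions.
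For (2), use $c\le c^\beta$ and $c^\beta+d^\beta\le(c+d)^\beta$ for $c,d\in\N$.
For (3), a shortest such trace repeats no configuration of the machine truncated at $U$.
\end{proof}

\subsection{Randomized monitors}

A \emph{randomized monitor} has a countable set of states with an initial state.
It has a probability distribution on successors for each state and letter, and a real output for each state.

\begin{definition}
A randomized monitor is an \emph{$(n,\eps,\delta)$-monitor} for $v:\Sigma^*\to\N$ iff, on every trace of length at most $n$, the following holds with probability at least $1-\delta$:
after every prefix $s$, the output differs from $v(s)$ by at most $\eps\,v(s)$.
We write $\mem_v(n,\eps,\delta)$ for the logarithm of the least number of states of such a monitor.
\end{definition}

The probability is over the coins of the monitor only.
The monitor has no clock and cannot reread old coins.
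As in \cite{NY22}, we count the memory that is kept from one event to the next, and not the scratch space for carrying out a transition.

\section{Rounding Register Values}\label{sect:round}

This section does not refer to machines.
Fix integers $k,J\ge1$ and a power of two $K\ge\max(k,64J)$.
A \emph{layout} is a tuple $y=(y_0,\dots,y_k)$ of integers, called \emph{points}, with $y_0=0$.
For each \emph{level} $j\in\{1,\dots,J\}$, let $\phi_j(z)$ be the distance from $z$ to $2^j\Z$.

\subsection{Cluster rounding}

\begin{definition}\label{defn:step}
A pair $(a,j)$ of an index and a level is \emph{enabled} in the layout $y$ iff
\begin{enumerate}[(i)]
\item $\phi_j(y_a)\ge2^j/4$, and
\item no $b\in\{0,\dots,k\}$ satisfies $2^j/K^2<|y_b-y_a|\le K2^j$.
\end{enumerate}
Its \emph{cluster} is $C=\{b:|y_b-y_a|\le2^j/K^2\}$.
The corresponding \emph{step of level $j$} is as follows.
Let $g=\max(1,2^j/K)$, and let $m$ be a multiple of $g$ nearest to $y_a$.
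Round $m$ at random to one of the two adjacent multiples of $2^j$, so that the result $m'$ has expectation $m$.
Add $m'-m$ to $y_b$ for every $b\in C$.

A layout is \emph{stable} iff no pair is enabled.
To \emph{round} a layout, perform the step of the first enabled pair, in some fixed order, until the layout is stable.
\end{definition}

By (i), we have $0\notin C$.
By (ii),
\begin{equation}\label{eq:sep}
|y_b-y_c|>K2^j/2\qquad\text{for } b\in C,\ c\notin C.
\end{equation}
Since $|m'-m|\le2^j$, no point changes its sign.
The auxiliary grid $g\Z$ ensures that a step hardly disturbs the lower levels.

\begin{lemma}\label{lem:step}
In a step of level $j$, for every $b\in C$, the value $\phi_i(y_b)$ increases by at most
\[
\begin{cases}
2^i/K & \text{if } i<j,\\
-2^j/8 & \text{if } i=j,\\
\phi_i(m')-\phi_i(m)+2\cdot2^j/K & \text{if } i>j.
\end{cases}
\]
For $i>j$, the term $\phi_i(m')-\phi_i(m)$ has expectation $0$.
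Rounding a layout takes at most $8kJ$ steps in expectation.
\end{lemma}

\begin{proof}
Each $\phi_i$ is 1-Lipschitz, and $|y_a-m|\le2^j/(2K)$.
So the point $y_b$ is within $2^j/K$ of $m$ before the step, and within $2^j/K$ of $m'$ after it.
This gives the case $i>j$.
The expectation is $0$ because $\phi_i$ is affine between adjacent multiples of $2^j$.
For $i=j$, the value drops from at least $2^j/4-2^j/K^2$ to at most $2^j/K$.

Let $i<j$.
If $2^i\le g$, then the shift is a multiple of $2^i$ and $\phi_i(y_b)$ does not change.
Otherwise $2g$ divides $2^i$.
The new value of $\phi_i(y_a)$ is then at most $|y_a-m|$.
This is the distance from $y_a$ to $g\Z$, which is at most the old value of $\phi_i(y_a)$.
Hence $\phi_i(y_b)$ increases by at most $2\cdot2^j/K^2\le2g/K\le2^i/K$.

Finally, $\sum_{b,i}\phi_i(y_b)/2^i$ lies in $[0,kJ/2]$.
Each step decreases it by at least $1/8-J/K\ge1/16$ in expectation.
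\end{proof}

\subsection{The number of stable layouts}

\begin{lemma}\label{lem:count}
At most $K^{15k}$ stable layouts have all their points in the interval $(-2^{J-1},2^{J-1})$.
\end{lemma}

\begin{proof}
We encode such a layout.
Sort its points, and call the $k$ differences of consecutive points \emph{gaps}.
Record the order.
For each gap, record either that it is $0$ or the ceiling of its logarithm.
There are at most $(k+1)!\,(J+2)^k$ records, and a record determines which gaps exceed a given power of two.

For $0\le j\le J$, cut the sorted list into \emph{$j$-blocks} at all gaps greater than $2^j/K^3$.
A $j$-block has diameter at most $2^j/K^2$.
Its \emph{address} is the multiple of $2^j$ nearest to its least point, with ties broken downwards.
All $J$-blocks have address $0$, and the addresses of the $0$-blocks determine the layout.
We recover the addresses of the $(j-1)$-blocks from those of the $j$-blocks.

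Call a $(j-1)$-block \emph{isolated} iff every gap that borders it exceeds $K2^j$.
An isolated block is also a $j$-block, and its least point satisfies (ii) at level $j$.
By stability, this point is at distance less than $2^j/4$ from $2^j\Z$.
So the block has the same address at both levels.

The address of any other $(j-1)$-block differs from that of the enclosing $j$-block by at most $2^{j-2}+2^j/K^2+2^{j-1}<2^j$.
This leaves three possibilities.
Such a block is bordered by a gap in $(2^{j-1}/K^3,\,K2^j]$.
Each gap lies in this interval for at most $4\log K+1$ values of $j$, and each time it borders two blocks.
The number of layouts is therefore at most
\begin{align*}
(k+1)!\,(J+2)^k\,3^{2k(4\log K+1)}
&\le(2K\cdot3J\cdot9K^{13})^k\\
&\le K^{15k}.\qedhere
\end{align*}
\end{proof}

\subsection{Rounding errors along paths}

Consider the following process.
Round $0$ consists of the zero layout $y^0$.
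In round $t=1,\dots,n$, an adversary who knows the entire past chooses an arbitrary layout $z^t$, which is then rounded to $y^t$.
For a sequence of indices $a_r\in\{0,\dots,k\}$, the \emph{jump} in round $r$ is
\[
d_r=z^r_{a_r}-y^{r-1}_{a_{r-1}}.
\]
Without rounding, the jumps would add up to the final position.

\begin{theorem}\label{thm:path}
Let $0<\eta,\delta\le1/2$, and put
\[
\theta=\frac{\eta}{35J},\qquad
B=\frac1\theta\ln\frac{2(n+1)(k+1)J^2}{\delta}.
\]
Let $K$ be the least power of two with $K\ge\max(k,8B/\theta)$.
With probability at least $1-\delta$, all $t\le n$ and all sequences $a_0,\dots,a_t$ satisfy
\begin{equation}\label{eq:path}
\Bigl|\,y^t_{a_t}-\sum_{r=1}^t d_r\Bigr|\le\eta\sum_{r=1}^t|d_r|.
\end{equation}
\end{theorem}

There are exponentially many sequences, so we avoid a union bound over them.
The idea is that a step of level $j$ cannot tell apart two paths that have a common start and are short compared with $K2^j$.
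One martingale then serves for all of these paths.
However, the paths stay close only if their errors at lower levels are small.
We therefore prove both facts together, by considering the first step that separates two such paths.

\begin{proof}
The parameters satisfy $B\ge1$, $\theta J\le1/70$, $8B/K\le\theta$, and $K\ge560BJ$.
By Lemma~\ref{lem:step}, the process almost surely has finitely many steps.

A \emph{node} is a pair $\nu=(r_0,a)$ of a round and an index.
A \emph{path} from $\nu$ is a sequence $a_{r_0}=a,\dots,a_t$ together with a moment of round $t$ at which it stops.
It starts before the first step of round $r_0$, and its position during round $r$ is the point with index $a_r$.
Its \emph{length} is $\ell=\sum_{r_0<r\le t}|d_r|$.
It \emph{meets} a step of round $r$ iff it has not yet stopped and $a_r$ is in the cluster.
Let $c_j$ be the number of steps of level $j$ that it meets, and let $N_j$ be the sum of their shifts $m'-m$.
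The displacement of the path is the sum of its jumps plus $\sum_jN_j$.

\smallskip
\emph{The random event.}
Let $\rho_j=K2^j/8$.
For $r\ge r_0$, let $A_{\nu,j}(r)$ be the set of indices that paths from $\nu$ of length at most $\rho_j$ can have in round $r$.
This set is determined before the first step of round $r$.
A step of level $j$ in round $r$ is \emph{near} $\nu$ iff its cluster intersects $A_{\nu,j}(r)$.
The \emph{tests} for level $j$ are the identity function and $\phi_{j+1},\dots,\phi_J$.

Fix a node $\nu$, a level $j$, and a test $\phi$ for it.
At any moment, let $c$ be the number of steps of level $j$ near $\nu$ so far, and let $S$ be the sum of $(\phi(m')-\phi(m))/2^j$ over these steps.
Whether a step contributes is known before its coin is tossed.
Given the past, its contribution has mean $0$ and lies in an interval of length $1$.
By Hoeffding's lemma \cite{Hoeffding63}, $\exp(\lambda S-\lambda^2c/8)$ is a supermartingale for every real $\lambda$.
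A nonnegative supermartingale that starts at $1$ ever reaches $e^{8\theta B}$ with probability at most $e^{-8\theta B}$.
Take $\lambda=\pm8\theta$ and a union bound over the at most $(n+1)(k+1)J^2$ triples $(\nu,j,\phi)$.
With probability at least $1-\delta$,
\begin{equation}\label{eq:mart}
|S|\le\theta c+B
\end{equation}
for all triples and at all moments.
We assume \eqref{eq:mart} from now on, and the rest of the proof is deterministic.

A step of level $j$ in round $r$ is \emph{splitting} iff it is near some node $\nu$ but its cluster does not contain all of $A_{\nu,j}(r)$.

\smallskip
\emph{Errors before the first splitting step.}
Consider a path of length $\ell$ that stops before any splitting step has been performed.
Fix $j$ and cut the path greedily into paths of length at most $\rho_j$: whenever a jump would exceed this bound, omit it and start a new piece in that round.
There are at most $1+\ell/\rho_j$ pieces.

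A piece from $\nu$ stays in the sets $A_{\nu,j}(r)$.
As no step is splitting, the steps of level $j$ that it meets are exactly those near $\nu$ up to the moment when it stops.
Summing \eqref{eq:mart} over the pieces, we get for every test $\phi$
\begin{equation}\label{eq:test}
\Bigl|\sum\bigl(\phi(m')-\phi(m)\bigr)\Bigr|\le2^j(\theta c_j+B)+\theta\ell,
\end{equation}
where the sum ranges over the steps of level $j$ that the path meets.
Here we used $2^jB/\rho_j=8B/K\le\theta$.

To bound $c_i$, follow the value of $\phi_i$ along the path.
It starts at no more than $2^{i-1}$ and stays nonnegative.
The jumps increase it by at most $\ell$ in total.
By Lemma~\ref{lem:step} and \eqref{eq:test},
\begin{align*}
\frac{2^ic_i}{8}
&\le2^{i-1}+\ell+\sum_{j>i}\frac{2^ic_j}{K}\\
&\qquad+\sum_{j<i}\Bigl(2^j(\theta c_j+B)+\theta\ell+\frac{2\cdot2^jc_j}{K}\Bigr)\\
&\le2(\ell+B2^i)+2\theta\sum_j\min(2^i,2^j)\,c_j.
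\end{align*}
Let $\mu=\max_j2^jc_j/(\ell+B2^j)$.
Then $\min(2^i,2^j)\,c_j\le\mu(\ell+B2^i)$ for all $i$ and $j$.
For a level $i$ that attains $\mu$, we obtain $\mu/8\le2+2\theta J\mu\le2+\mu/16$.
So $\mu\le32$, and \eqref{eq:test} for the identity gives
\begin{equation}\label{eq:noise}
|N_j|\le33\,\theta\ell+2B2^j.
\end{equation}

\smallskip
\emph{No step is splitting.}
Suppose otherwise, and let the first splitting step have level $i$ and witness $\nu$.
There are two paths from $\nu$ of length at most $\rho_i$ that stop just before this step, one inside its cluster and one outside.
For $j\ge i$, both paths stay in the sets $A_{\nu,j}(r)$, so they meet the same steps of level $j$.
By \eqref{eq:noise}, their final positions differ by at most
\[
2\rho_i+2\sum_{j<i}(33\,\theta\rho_i+2B2^j)\le3\rho_i+4B2^i\le K2^i/2.
\]
This contradicts \eqref{eq:sep}.
Hence \eqref{eq:noise} holds for every path.

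\smallskip
\emph{Paths from the origin.}
Consider a path of length $\ell$ that starts in round $0$, and let $H$ be the largest absolute value of its positions.
If it meets a step of level $j$, then $2^j<2H/K$ by \eqref{eq:sep}.
The terms $2B2^j$ of these levels add up to at most $8BH/K\le\theta H$.
By \eqref{eq:noise}, every initial part of the path therefore satisfies
\[
\Bigl|\sum_jN_j\Bigr|\le33\,\theta J\ell+\theta H.
\]
In particular $H\le\ell+\ell/2+H/4$, so $H\le2\ell$.
The total error is thus at most $35\,\theta J\ell=\eta\ell$.
\end{proof}

\section{Randomized Register Monitors}\label{sect:reg}

\subsection{Simulating monotone machines}

The monitor applies the updates of the machine to its own estimates and rounds the result.
To analyze it, we split an update into one main register and a remainder that involves only much smaller registers.
The main registers will form a path.

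\begin{lemma}\label{lem:select}
Let $E$ be an expression, and let $u,w\in\N^k$ be such that $w_c\le u_c$ whenever $u_c\le1$.
Put $u_0=w_0=0$.
There are an index $b\in\{0,\dots,k\}$ and a polynomial $R$ with coefficients in $\N$ such that
\[
E(w)\le w_b+R(w),\qquad u_b+R(u)\le E(u),
\]
and every register $c$ in $R$ satisfies $2\le u_c\le E(u)/2$.
\end{lemma}

\begin{proof}
Replace each $\max$ by its argument that is larger at $w$, and each $\min$ by its argument that is smaller at $u$, where the arguments are evaluated in the original expression.
By induction, the resulting polynomial $P$ satisfies $E(w)\le P(w)$ and $P(u)\le E(u)$.
Both inequalities persist if we substitute the constant $u_c$ for every register $c$ with $u_c\le1$.

Now write $P$ as a constant plus a sum of products of registers, with repetitions.
Among the summands that consist of a single register, remove one, $b$, whose value at $u$ is largest.
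If there is none, let $b=0$.
Let $R$ be the rest.
A register $c$ in $R$ is either a summand with $u_c\le u_b$, or it is multiplied by a register whose value at $u$ is at least $2$.
In both cases $2u_c\le P(u)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Consider a monotone machine with states $Q$ and $k$ registers.
Let $n,V\ge2$ be integers and $0<\eps,\delta\le1/3$.
There is a randomized monitor with
\[
\log|Q|+O\Bigl(k\Bigl(\log k+\log\log\frac{nV}{\delta}+\log\frac1\eps\Bigr)\Bigr)
\]
bits that, with probability at least $1-\delta$, estimates $\min(x_a,V)$ with relative error at most $\eps$ for all registers $x_a$ and at all times up to $n$.
The hidden constant is absolute.
The guarantee holds even if each letter is chosen with knowledge of all earlier states of the monitor.
\end{theorem}

\begin{proof}
Truncate the machine at $V$, and let $x^t$ be its valuation after $t\ge1$ letters.
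We substitute the initial valuation into the first update and put $x^0=0$.
The index $0$ stands for a register that is always assigned $0$.

Let $J=\lceil\log V\rceil+3$ and $\eta=\eps/(16J^2)$, and take $K$ from Theorem~\ref{thm:path}.
The monitor stores the state of the machine and a stable layout.
On the $t$-th letter, it applies the update to $y^{t-1}$, obtains $z^t$, and rounds $z^t$ to $y^t$.
All points are nonnegative.
If a point of $y^t$ is at least $2^{J-1}$, the monitor moves to a sink.
By Lemma~\ref{lem:count}, it has at most $|Q|K^{15k}+2$ states, which gives the memory bound.

We analyze the process without the sink and assume \eqref{eq:path}.
The sequence $0,\dots,0,a$ gives $y^t_a\le(1+\eta)z^t_a<2^{J-1}$, so the sink is not needed.
For $h\in\N$, let $T_h=2(3/2)^h$ and $\beta_h=(1+2\eta)^h$.
We prove by induction on $t$ that, for all $a$ and $h$, the values $X=x^t_a$ and $Y=y^t_a$ satisfy
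\begin{align}
X<T_h&\implies Y\le X^{\beta_h},\label{eq:up}\\
Y<T_h&\implies X\le Y^{\beta_h}.\label{eq:down}
\end{align}
The case $t=0$ is trivial.
In the induction step, the case $h=0$ at earlier times supplies the hypothesis of Lemma~\ref{lem:select}.

For \eqref{eq:up}, let $a_t=a$.
For $r=t,\dots,1$, apply Lemma~\ref{lem:select} to the expression assigned to register $a_r$ at time $r$, with $u=x^{r-1}$ and $w=y^{r-1}$.
This yields an index $a_{r-1}$ and a polynomial $R_r$ with
\[
d_r\le R_r(y^{r-1}),\qquad x^{r-1}_{a_{r-1}}+R_r(x^{r-1})\le x^r_{a_r}.
\]
Hence $\sum_rR_r(x^{r-1})\le X$, and the registers in $R_r$ have values in $[2,X/2]$ at $x^{r-1}$.
Since $d+\eta|d|$ is increasing in $d$, \eqref{eq:path} gives
\[
Y\le(1+\eta)\sum_rR_r(y^{r-1}).
\]
If $X\le1$, then all $R_r$ are constants.
So $Y\le(1+\eta)X$, and $Y\le X$ because $Y$ is an integer.
If $X\ge2$, then $h\ge1$ and $X/2<T_{h-1}$.
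The induction hypothesis and Proposition~\ref{pro:basic}(2) give $R_r(y^{r-1})\le R_r(x^{r-1})^{\beta_{h-1}}$.
Therefore $Y\le(1+\eta)X^{\beta_{h-1}}\le X^{\beta_h}$, as $1+\eta\le2^{2\eta}$.

For \eqref{eq:down}, construct the sequence in the same way with $u=y^{r-1}$ and $w=x^{r-1}$.
Now
\[
X\le\sum_rR_r(x^{r-1}),\qquad d_r\ge R_r(y^{r-1})\ge0.
\]
Let $\ell=\sum_rd_r$.
By \eqref{eq:path}, we have $\ell\le Y/(1-\eta)$ and
\[
z^r_{a_r}=y^{r-1}_{a_{r-1}}+d_r\le(1+\eta)\ell\le4Y/3.
\]
So the registers in $R_r$ have values in $[2,2Y/3]$ at $y^{r-1}$.
If $Y\le1$, then all $R_r$ are constants, so $X\le\ell\le Y/(1-\eta)$ and hence $X\le Y$.
If $Y\ge2$, then $h\ge1$ and $2Y/3<T_{h-1}$.
As before, $X\le\ell^{\beta_{h-1}}$.
This is at most $Y^{\beta_h}$, as $1/(1-\eta)\le2^{2\eta}$.

Finally, take $h=2J$.
Then $X,Y<2^J<T_h$ and $\beta_h\le e^{4\eta J}\le1+\eps/(2J)$.
Thus either $X=Y=0$ or $|\ln Y-\ln X|\le\eps/2$.
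In both cases $|Y-X|\le\eps X$.
\end{proof}

\begin{remark}\label{rem:init}
The parameters $J$ and $K$ depend neither on the expressions nor on the initial valuation.
The same monitor can therefore be started from any valuation.
\end{remark}

\subsection{The precision-resource trade-off}

For the lower bound, we first show that an unbounded verdict function cannot skip many values.

\begin{lemma}\label{lem:dense}
Let $v$ be unbounded, of polynomial growth, and generated by a monotone machine.
There is $c\in(0,1)$ such that, for every sufficiently large integer $U$, some trace $s$ with $|s|<|Q|(U+1)^k$ satisfies $U\le v(s)\le U(1+U^{-c})$.
\end{lemma}

\begin{proof}
Let $s$ be a shortest trace with $v(s)\ge U$.
Its length is bounded by Proposition~\ref{pro:basic}(3).
Put $W=v(s)$ and $\gamma=W^{-1/(2kD)}$, where $D$ is the exponent of growth, and truncate the machine at $W$.

Partition the register values into classes.
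The values $0$ and $1$ form classes of their own, and $x\ge2$ is classified by $\lfloor\log_{1+\gamma}\log x\rfloor$.
Two values $x,x'$ in one class satisfy $x'\le x^{1+\gamma}$.
The configurations fall into $|Q|\cdot O(\gamma^{-1}\log\log W)^k=o(W^{1/D})$ classes, whereas $|s|+2\ge W^{1/D}$.
So, for large $U$, two prefixes of $s$ lead to the same class.

Delete the letters between these prefixes.
The resulting trace $s'$ has $v(s')<U$, and Proposition~\ref{pro:basic}(2) gives $W\le v(s')^{1+\gamma}\le U^{1+\gamma}$.
Since $\gamma\le U^{-1/(2kD)}$, the claim holds with $c=1/(3kD)$.
\end{proof}

In the following theorem, we read $1/0$ as $\infty$.

\begin{theorem}\label{thm:main}
Let $v$ be a verdict function of polynomial growth that is generated by a monotone machine.
If $v$ is bounded, then a deterministic finite-state machine generates it.
Otherwise, for all sufficiently large $n$ and all $\eps,\delta\in[0,1/3]$, the memory $\mem_v(n,\eps,\delta)$ is
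\[
\Theta\Bigl(\min\Bigl\{\log n,\ \log\log n+\log\frac1\eps+\log\log\frac1\delta\Bigr\}\Bigr).
\]
The hidden constants and the threshold for $n$ depend only on $v$.
\end{theorem}

\begin{proof}
If $v$ is bounded, truncate the machine at its bound.
Otherwise, let $V=(n+2)^D$.
The machine truncated at $V$ is an exact deterministic monitor with $O(\log n)$ bits, and Theorem~\ref{thm:upper} gives the other upper bound.
For the lower bound, consider an $(n,\eps,\delta)$-monitor with $S$ states.

First, we count outputs.
Let $N=\lfloor(n/|Q|)^{1/k}\rfloor-1$ and $\alpha=\max(\eps,N^{-c/2})$, with $c$ from Lemma~\ref{lem:dense}.
For large $n$ we have $\alpha\le1/3$.
By the lemma, for every integer $U\in[\sqrt N,N]$, some state has its output in $[(1-\alpha)U,(1+\alpha)^2U]$.
The intervals for $U$ and $U'$ are disjoint if $U'>(1+5\alpha)U$.
Since $\alpha U\ge1$, there is such an integer $U'\le(1+6\alpha)U$.
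Hence $S=\Omega(\alpha^{-1}\log N)$, and
\begin{equation}\label{eq:lb1}
\log S=\Omega\bigl(\log\log n+\min\{\log n,\log(1/\eps)\}\bigr).
\end{equation}

Second, we derandomize as in \cite{NY22}.
Let $T\le n$ be the largest integer with $S^{-T}>\delta$.
Consider the deterministic automaton that always takes a most likely transition of the monitor.
On a trace of length at most $T$, the monitor follows the run of this automaton with probability greater than $\delta$.
So the output of the automaton on such a trace has relative error at most $\eps$.

Every reachable state of the automaton is reached by a trace of length less than $S$.
If $T\ge S$, then all its outputs are at most $\frac43(S+1)^D$, and so $v(s)\le2(S+1)^D$ whenever $|s|\le T$.
As $v$ is unbounded, Proposition~\ref{pro:basic}(3) yields $T<|Q|(2(S+1)^D+2)^k$.
Thus $T\le S^{O(1)}$ in any case.
Since $T=n$ or $(T+1)\log S\ge\log(1/\delta)$, we get
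\begin{equation}\label{eq:lb2}
\log S=\Omega\bigl(\min\{\log n,\log\log(1/\delta)\}\bigr).
\end{equation}
The sum of \eqref{eq:lb1} and \eqref{eq:lb2} gives the lower bound.
\end{proof}

For product-free machines and fixed precision, no assumption on the growth is needed.

\begin{theorem}\label{thm:anygrowth}
Let $v$ be unbounded and generated by a product-free monotone machine, and let $V_n=\max\{v(s):|s|\le n\}$.
Then $\mem_v(n,\frac13,\frac13)=\Theta(\log\log V_n)$.
\end{theorem}

\begin{proof}
Proposition~\ref{pro:basic}(3) gives $n<|Q|(V_n+2)^k$.
So the upper bound follows from Theorem~\ref{thm:upper} with $V=V_n$.

Let $L=\log V_n$ and $G=L^{1-1/(2k)}$.
For an integer $U\in[\sqrt{V_n},V_n]$, let $s$ be a shortest trace with $v(s)\ge U$.
Then $|s|\le n$.
Also $|s|=\Omega(L)$, because registers grow at most exponentially without products.
Truncate at $V_n$ and classify the positive values $x$ by $\lfloor(\log x)/G\rfloor$, with a separate class for $0$.
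There are $O(\sqrt L)$ classes of configurations, so for large $n$ two prefixes of $s$ lead to the same class.
Deleting the letters between them shows $v(s)\le2^GU$, by Proposition~\ref{pro:basic}(2).
Hence, on traces of length at most $n$, the function $v$ takes $\Omega(L/G)=\Omega(L^{1/(2k)})$ values with pairwise ratios of at least $4$.
These require distinct outputs.
\end{proof}

\subsection{Limits of the saving}

The next proposition shows that Theorem~\ref{thm:upper} has the right dependence on the number of registers for $k\le\log n$, and that it does not extend to tests or decrements.
For stronger lower bounds on several counters, see \cite{AHNY22}.

\begin{proposition}\label{pro:limits}
Let $\eps=\delta=1/3$.
\begin{enumerate}[(1)]
\item For every $k$, some monotone machine with $k$ states and $k$ registers generates a function $v$ with $v(s)\le|s|$ and $\mem_v(n,\eps,\delta)=\Omega(k\log\log n)$, uniformly for large $n\ge k^2$.
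\item Let $v(s)$ be positive if some prefix of $s$ has more $\ack$ than $\req$ events, and $0$ otherwise.
Then $\mem_v(n,\eps,\delta)\ge\log(n/3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that each of $M$ traces can be identified with probability at least $2/3$ from the state that the monitor reaches on it.
Each state contributes at most $1$ to the sum of these probabilities, so there are at least $2M/3$ states.

For (1), take one letter that increments $x_a$ and one that selects $x_a$ for output, for every $a$.
Load each register with a power of $3$ that is at most $n/(2k)$.
Selecting the registers in turn identifies all $k$ powers.

For (2), take the traces $\req^m$ with $0\le m<n/2$.
To identify $m$, feed $\ack$ events until the output is nonzero.
\end{proof}

A function as in (2) is generated by a machine with two counters and the test $x\ge y$.
The energy verdict of \cite{HS21}, with weight $1$ for $\req$ and $-1$ for $\ack$, is another instance.
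It needs only increments, decrements, and $\max$.

\section{Monitoring Infinite Traces}\label{sect:inf}

We now construct one monitor for all trace lengths.
Its states are bit strings whose length may grow over time.
We also admit negative weights.
Proposition~\ref{pro:limits}(2) rules out small relative errors for them, but long-run averages need only an additive error of $o(t)$.

A \emph{signed machine} is defined like a monotone machine, except that its registers range over $\Z$, and its expressions are built from registers and integer constants by $\min$, $\max$, and the addition of an integer constant.
Signed machines compute the energy verdict and the optimal weight of a finite run in any automaton with integer weights.

\begin{theorem}\label{thm:inf}
The following hold, with hidden constants that depend only on the machine.
\begin{enumerate}[(1)]
\item Consider a product-free monotone machine whose registers are at most $(t+2)^D$ after $t$ letters, and let $0<\eps,\delta\le1/3$.
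There is a randomized monitor such that, on every infinite trace, with probability at least $1-\delta$, at all times $t\ge1$ it estimates all registers with relative error at most $\eps$ and uses $O(\log\log(t/\delta)+\log(1/\eps))$ bits.
\item For every signed machine, there is a randomized monitor such that, on every infinite trace, almost surely, it estimates all registers with additive error $o(t)$ and uses $O(\log\log t)$ bits as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The monitor works in \emph{epochs} $i=i_0,i_0+1,\dots$, where $i_0\ge1$.
Let $n_i=2^{2^i}$.
After each letter, epoch $i$ ends with probability $1/n_i$.
Within the epoch, the monitor updates and rounds its layout as in Theorem~\ref{thm:upper}, starting from the layout that it inherits.
It takes $K$ from Theorem~\ref{thm:path} for $n_i^2$ rounds and failure probability $1/n_i$, with $J$ and $\eta$ given below.
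If a rounded point leaves $(-2^{J-1},2^{J-1})$, the monitor holds the zero layout for the rest of the epoch.

Call epoch $i$ \emph{good} iff its length lies in $[\sqrt{n_i},n_i^2]$ and \eqref{eq:path} holds for its process, run without this safeguard.
An epoch fails to be good with probability at most $3/\sqrt{n_i}$.
If epoch $i-1$ is good, then every time $t$ in epoch $i$ satisfies $t\ge\sqrt{n_{i-1}}$, that is,
\begin{equation}\label{eq:epoch}
i\le\log\log t+2.
\end{equation}

(1) Choose $i_0=\log\log(1/\delta)+O(1)$ so that all epochs are good with probability at least $1-\delta$, and assume that they are.
In epoch $i$, use Theorem~\ref{thm:upper} and Remark~\ref{rem:init} with precision $\eps_i=\eps/2^{i+1}$ and $V=2(2n_i^2+2)^D$.
We claim that the estimates in epoch $i$ lie between $\prod_{j=i_0}^i(1-\eps_j)$ and $\prod_{j=i_0}^i(1+\eps_j)$ times the true values.
These products lie in $[1-\eps,1+\eps]$.

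Indeed, by induction and Proposition~\ref{pro:basic}(2), the exact run from the inherited layout stays within the factors for epoch $i-1$.
The epoch ends by time $2n_i^2$, so this run does not exceed $V$.
The monitor follows it with relative error at most $\eps_i$, which proves the claim.
The memory in epoch $i$ is $O(i+\log(1/\eps))$, and \eqref{eq:epoch} gives the bound.

(2) Let $i_0=1$.
In epoch $i$, use $J=3\cdot2^i$ and $\eta=2^{-i}$, without truncation.
By the Borel--Cantelli lemma, almost surely all late epochs are good.
The memory in epoch $i$ is $O(i)$ by Lemma~\ref{lem:count}, and so \eqref{eq:epoch} gives the memory bound.

Let $x^t$ and $y^t$ be the true valuation and the layout after $t$ letters, and let $\Delta(t)=\max_a|x^t_a-y^t_a|$.
Choose $W$ such that $|x^t_a|\le Wt$ for $t\ge1$, and such that the absolute values of the constants in each expression add up to at most $W$.
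Consider a good epoch that starts after $t_0\ge1$ letters, run without the safeguard.
We claim that throughout the epoch
\begin{equation}\label{eq:signed}
\Delta(t)\le(1+\eta)\Delta(t_0)+\eta Wt.
\end{equation}

Fix a register $a_t$ and go backwards in time.
Resolving $\min$ and $\max$ as in Lemma~\ref{lem:select} gives, for $r>t_0+1$, an index $a_{r-1}$ and an integer $\kappa_r$ with
\[
|\kappa_r|\le W,\qquad x^r_{a_r}\le x^{r-1}_{a_{r-1}}+\kappa_r,\qquad d_r\ge\kappa_r.
\]
The process of Theorem~\ref{thm:path} starts from the zero layout.
Its first jump is therefore the unrounded value $z$ of register $a=a_{t_0+1}$ at time $t_0+1$.
Updates do not increase distances in the maximum norm, so $|z-x^{t_0+1}_a|\le\Delta(t_0)$.
By \eqref{eq:path},
\begin{align*}
y^t_{a_t}&\ge z-\eta|z|+\sum_{r=t_0+2}^t(\kappa_r-\eta W)\\
&\ge x^t_{a_t}-(1+\eta)\Delta(t_0)-\eta Wt.
\end{align*}
The opposite resolution of $\min$ and $\max$ gives the corresponding upper bound, which proves \eqref{eq:signed}.

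In a late epoch $i$, we have $t\le3n_i^2$, and the inherited points have absolute value below $n_{i-1}^3=n_i^{3/2}$.
By \eqref{eq:signed}, all rounded points are then $O(Wn_i^2)$ in absolute value.
This is below $2^{J-1}=n_i^3/2$ for large $i$, so the safeguard is eventually never used.
If a sufficiently late epoch $I$ starts after $t_I$ letters, then iterating \eqref{eq:signed} gives
\[
\Delta(t)\le3\bigl(\Delta(t_I)+2^{1-I}Wt\bigr)\qquad\text{for all } t\ge t_I.
\]
Since $I$ can be arbitrarily large, $\Delta(t)=o(t)$.
\end{proof}

For the limit values of \cite{HS21}, this has the following consequence.
It holds equally with $\liminf$ in place of $\limsup$.

\begin{corollary}\label{cor:limit}
Let $p(f)=\limsup v(f)$ for all $f\in\Sigma^\omega$.
\begin{enumerate}[(1)]
\item Let $v$ be a register, or a quotient of two registers, of a machine as in Theorem~\ref{thm:inf}(1), where division by zero yields $0$.
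There is a monitor with the memory bound of that theorem whose outputs on any $f$ have their $\limsup$ in $[(1-\eps)p(f),p(f)]$ with probability at least $1-\delta$.
\item Let $v(s)$ be a register of a signed machine divided by $|s|$.
There is a monitor that, on any $f$, almost surely uses $O(\log\log t)$ bits and has outputs whose $\limsup$ equals $p(f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use precision $\eps/4$ and multiply the estimate by $(4-\eps)/(4+\eps)$.
For (2), add a register that counts the letters, and output the quotient of the two estimates.
\end{proof}

Item (1) covers both properties of Example~\ref{ex:resp}, and item (2) covers the deterministic limit-average automata of \cite{CDH10}.
Randomness is essential here too.
A deterministic monitor that produces infinitely many limit values has infinitely many reachable states.
It can then reach at least $t+1$ states within $t$ letters, and so it needs $\Omega(\log t)$ bits.

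\section{Conclusion and Future Work}\label{sect:conc}

We showed that all unbounded verdict functions of polynomial growth that monotone machines generate have the same trade-off between precision, confidence, and memory as a single counter.
One rounding scheme, which does not depend on the updates of the machine, provides the saving for all of them.

We have not optimized the constants, which are large.
It remains open to find the best constant in front of $\log\log n$ for a given verdict function, and to decide whether the term $k\log k$ in Theorem~\ref{thm:upper} is necessary.

Another question is which machines with tests admit doubly logarithmic monitors.
Theorem~\ref{thm:path} holds for arbitrary updates, so it may also help with machines whose output is insensitive to close comparisons, and with the averaging updates of probabilistic models.

Lastly, Corollary~\ref{cor:limit} concerns limits of optimal values on finite prefixes.
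A nondeterministic limit-average automaton instead optimizes over infinite runs \cite{CDH10}, and we have not determined the memory that this semantics requires.

\end{document}
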